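\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\p}{\partial}
\newcommand{\vol}[1]{\langle #1\rangle}
\begin{document}
\title{Supergravity from Matrix Theory\\ in Time-Dependent Curved Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aref'eva and Volovich proposed a Matrix theory Lagrangian containing an
arbitrary time-dependent metric. We identify it with the matrix model of
an eleven-dimensional plane wave and compute the one-loop interaction of
two gravitons for arbitrary time-dependent profile and flux. The leading
$1/r$ potential cancels if and only if the wave solves the supergravity
equations. For the original metric this means vanishing scalar curvature.
The next term then equals the tree-level interaction of supergravity,
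exactly in the background and including the contribution of the
Chern--Simons term. No unbroken dynamical supersymmetry is needed. For
vacuum pp-waves with polynomial profile, the symmetrized trace Lagrangian
agrees with gravity only when the wave is plane. In all other cases we
construct a counterterm which restores the two-body interaction.
\end{abstract}

\newpage

Matrix theory \cite{BFSS} describes light-front M-theory in flat space
by the quantum mechanics of $N\times N$ matrices. Aref'eva and Volovich
\cite{AV} proposed to pass to curved space by reducing ten-dimensional
super Yang--Mills theory in a curved metric to one dimension. They left
the metric arbitrary and suggested that a consistency requirement might
restrict it. They did not compute the interaction of gravitons.

In this paper we find a restriction on the metric, and we show that it
is necessary and sufficient for the one-loop interaction to agree with
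eleven-dimensional supergravity. We do so for a larger class of
backgrounds, which includes an arbitrary time-dependent flux.

The agreement is well known in flat space \cite{BFSS,BBPT,KT}. Taylor
and Van Raamsdonk extended it to first order in a weak background
\cite{TVR}. The closest result to ours is due to Lee and Wu \cite{LW},
who found agreement beyond first order for the maximally supersymmetric
plane wave \cite{BMN} and attributed it to the supersymmetry of that
background; see \cite{LMW} for membranes. Matrix models of more general
plane waves were written down in \cite{Bon,Iiz,Cosm,BO}, and one-loop
potentials for a particular singular wave were studied in \cite{Loop}.
Another approach to the background field equations, based on a
worldsheet current algebra, is discussed in \cite{MYZ}.

There is also a negative result. On an ALE space the finite $N$ theory
disagrees with supergravity \cite{DOS,DO}. Douglas and Ooguri suggested
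that in curved space the Lagrangian has to be renormalized, and asked
whether suitable modified Lagrangians exist \cite{DO}. We shall find a
discrepancy of this kind for pp-waves and construct the modification.

In string theory the quantum sigma model gives both the field equations
of the background and the amplitudes in it. The analogue of the sigma
model proposed in \cite{AV}, for the metric
$-dt^2+g_{ij}(t)dx^idx^j$ with $i,j=1,\dots,9$, is
\begin{align}
L=\frac{\Omega}{R}\Tr\Big\{&\tfrac12 g^{ij}D_tY_iD_tY_j
+\tfrac14 g^{im}g^{jn}[Y_i,Y_j][Y_m,Y_n]\nonumber\\
&+\tfrac i2\theta^TD_t\theta
-\tfrac12\theta^T\gamma^ae_a^i[Y_i,\theta]\Big\}.\label{AV}
\end{align}
Here $\Omega=\sqrt{\det g_{ij}}$ is the volume factor of the Yang--Mills
action and $e_a^i$ is a non-rotating frame. The spin connection drops
out because $\Tr\theta^T\theta=0$. The matrices $\gamma^i$ are real and
symmetric, with $\gamma^1\cdots\gamma^9=1$. The light-like circle has
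radius $R$, the gravitational coupling is $\kappa^2=16\pi^5/M_P^9$, and
we set $M_P^3R=1$.

For $p$-forms on $\mathbb R^9$ we write
$\omega\cdot\chi=\frac1{p!}\omega_{i_1\dots i_p}\chi_{i_1\dots i_p}$ and
$\hat\omega=\frac1{p!}\omega_{i_1\dots i_p}\gamma^{i_1\dots i_p}$.
Vectors are identified with one-forms, and $\omega_a=\iota_a\omega$ is
the contraction with a vector $a$. The symbol $\vol{\omega\chi\cdots}$
is the coefficient of $d^9x$ in $\omega\wedge\chi\wedge\cdots$.

We shall see that (\ref{AV}) is a special case of the Lagrangian
\cite{Iiz}
\begin{align}
L=\frac1R\Tr\Big\{&\tfrac12(D_uX^i)^2+\tfrac14[X^i,X^j]^2
+\tfrac12A_{ij}X^iX^j+\tfrac i3\xi_{ijk}X^iX^jX^k\nonumber\\
&+\tfrac i2\theta^TD_u\theta-\tfrac12\theta^T\gamma^i[X^i,\theta]
-\tfrac i8\theta^T\hat\xi\theta\Big\},\label{PW}
\end{align}
where the symmetric matrix $A(u)$ and the three-form $\xi(u)$ are
arbitrary smooth functions of time. It is associated with the plane wave
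\begin{equation}
ds^2=2du\,dx^-+H\,du^2+dx^idx^i,\quad H=A_{ij}x^ix^j,\quad
F=du\wedge\xi .\label{wave}
\end{equation}
For (\ref{wave}) the supergravity equations reduce to
$R_{uu}=\frac12|\xi|^2$, that is
\begin{equation}
\tr A+\tfrac12|\xi|^2=0.\label{Ein}
\end{equation}

Two gravitons are represented by the classical solution
$X={\rm diag}(x_1 1_{N_1},x_2 1_{N_2})$ with $\ddot x_a=Ax_a$. A dot
denotes the $u$-derivative. Put $x=x_1-x_2$, $r=|x|$ and $v=\dot x$. The
off-diagonal blocks have frequencies close to $r$, and integrating them
out at one loop gives a derivative expansion
$N_1N_2\sum_kL_k$. The weight $k$ counts one for each $u$-derivative,
one for each $\xi$ and two for each $A$. In ordinary units $L_k$ carries
the factor $(M_P^3R)^{1-k}$, so the whole term of order $\kappa^2$ is
$L_4$.

We compare it with the interaction $L_{\rm grav}$ of two massless
particles in supergravity linearized about the exact curved background.
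As in \cite{BBPT,LW}, the particles have momenta $p_a=N_a/R$ and are
spread uniformly along $x^-$. Interaction Lagrangians are compared on
the unperturbed trajectories, up to a total derivative. Our results are
the following.

\medskip
(I) {\it For all $A(u)$ and $\xi(u)$ the expansion begins with
\begin{equation}
L_2=\frac{\tr A+\frac12|\xi|^2}{2r}.\label{L2}
\end{equation}
This potential, which has no counterpart in gravity, is absent if and
only if the field equation (\ref{Ein}) holds. The Lagrangian (\ref{AV})
is equivalent to (\ref{PW}) with $\xi=0$ and
$\tr A=\Omega^{2/3}{\cal R}$, where ${\cal R}$ is the scalar curvature
of the ten-dimensional metric. So the condition on that metric is
${\cal R}=0$.}

\medskip
(II) {\it For every solution of (\ref{Ein}) one has $L_3=0$ and
$L_{\rm grav}=N_1N_2L_4$. With $B=\iota_x\xi$, $S_{ij}=B_{ik}B_{jk}$ and
$Q=\sum_k\xi_k\wedge\xi_k$,
\begin{equation}
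L_4=\frac{15\,T_4}{16r^7}-\frac{3\,T_3}{16r^5}+\frac{T_2}{8r^3}
+L_{\rm odd},\label{L4}
\end{equation}
where
\begin{align*}
T_4&=v^4-vSv+\tfrac12v^2|B|^2+\tfrac1{16}(\tr S^2-|B|^4),\\
T_3&=4vAv+\tfrac12|\xi|^2v^2+2(v\wedge B)\cdot\dot\xi-\tr SA\\
&\quad-\tfrac18\big(|\xi|^2|B|^2+(B\wedge B)\cdot Q\big),\\
T_2&=\tr A^2+\tfrac12|\dot\xi|^2-\tfrac1{32}(|\xi|^4+|Q|^2),\\
L_{\rm odd}&=\frac{5\vol{xvBB\xi}}{32r^7}
+\frac{2\vol{xB\xi\dot\xi}-\vol{xvQ\xi}}{32r^5}.
\end{align*}}

(III) {\it Let $\xi=0$ and let $H(u,x)$ be any polynomial in $x$. Put
$A_{ij}=\frac12\p_i\p_jH$ and replace the mass term of (\ref{PW}) by the
symmetrized trace $\frac12\STr H(u,X)$ of \cite{TVR}. Then $L_2=0$ if
and only if the pp-wave is Ricci flat, $\Delta H=0$. In that case
$N_1N_2L_4$ equals the singular part of $L_{\rm grav}$ if and only if
$H$ is at most quadratic. For every harmonic $H$, equality is restored
by adding to $L$ a single-trace polynomial
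\begin{equation}
\delta L=\frac1{96R}\STr\,(A_{ij}A_{ij})(u,X)
+\mbox{terms quadratic in commutators}.\label{ct}
\end{equation}
Any single-trace potential of weight four which restores it agrees with
(\ref{ct}) on commuting matrices, up to a harmonic function.}

\medskip
The singular part in (III) is the part which does not depend on boundary
conditions at transverse infinity. It is defined below.

For example, take the Kasner metric $g_{ii}=t^{2q_i}$ considered in
\cite{AV}. The condition ${\cal R}=0$ reads
$\sum q_i^2+(\sum q_i-1)^2=1$, which is weaker than Ricci flatness. For
the vacuum exponents, $\sum q_i=\sum q_i^2=1$, one has
$u=\frac32t^{2/3}$, $A_{ii}=(9q_i^2-1)/4u^2$ and
\[
L_4=\frac{15v^4}{16r^7}-\frac{3\sum_i(9q_i^2-1)v_i^2}{16u^2r^5}
+\frac{\sum_i(9q_i^2-1)^2}{128u^4r^3}.
\]

As a second example take the maximally supersymmetric wave. It has
$\xi=\mu\,dx^1\wedge dx^2\wedge dx^3$, and $A$ equals $-\mu^2/9$ on
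$\mathbb R^3$ and $-\mu^2/36$ on $\mathbb R^6$. Then (\ref{L4}) reduces
to the one-loop part of eq.~(19) of \cite{LW}. In particular, for
$x=(x',x'')\in\mathbb R^3\times\mathbb R^6$ the static term is
$\mu^4(32x'^4-12x'^2x''^2+x''^4)/768r^7$. In this background
$Q$, $\dot\xi$ and $L_{\rm odd}$ vanish, and the Chern--Simons term does
not contribute.

\bigskip
We turn to the derivations and start with the equivalence of (\ref{AV})
and (\ref{PW}). It combines a rescaling with the passage from Rosen to
Brinkmann coordinates, which was applied to matrix models in \cite{BO}.
Regard $e=(e_a^i)$ as a matrix. The frame is non-rotating when
$k=-(\p_te)e^{-1}$ is symmetric, and $\tr k=\p_t\ln\Omega$. Put
\[
X=\Omega^{1/3}eY,\qquad du=\Omega^{-1/3}dt,\qquad
\theta\to\Omega^{-1/2}\theta .
\]
The commutator term and the fermionic terms take their flat form. The
kinetic term becomes $\frac12(D_uX-\Lambda X)^2$ with the symmetric
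matrix $\Lambda=\Omega^{1/3}(\frac13\tr k-k)$. Integration by parts gives
(\ref{PW}) with $A=\dot\Lambda+\Lambda^2$, and
\[
\tr A=\Omega^{2/3}\big(2\p_t\tr k+(\tr k)^2+\tr k^2\big)
=\Omega^{2/3}{\cal R}.
\]

\bigskip
Let us now compute the one-loop action of (\ref{PW}). The off-diagonal
blocks give $N_1N_2$ copies of the same quadratic system. In the
background Feynman gauge it contains two complex ghosts with operator
$\p_u^2+r^2$, and ten complex bosons $(y^0,y^i)$ with operator
$\p_u^2+r^2+M_1+M_2$, where
\begin{equation}
M_1=\begin{pmatrix}0&2iv^T\\2iv&iB\end{pmatrix},\qquad
M_2=\begin{pmatrix}0&0\\0&-A\end{pmatrix}.\label{MB}
\end{equation}
The subscript is the weight. There are also sixteen complex fermions
with operator $i\p_u-m$, where $m=\hat x+\frac i4\hat\xi$.

Transposition shows that the bosonic determinant is even in $\xi$, and
that $\det(i\p_u+m)$ is $\det(i\p_u-m)$ with $\xi$ reversed. Hence the
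part of the fermionic action even in $\xi$ is half of that of the
operator
\[
-(i\p_u-m)(i\p_u+m)=\p_u^2+r^2+M_1+M_2 .
\]
From $\{\hat x,\hat\xi\}=2\hat B$ and $\hat\xi^2=-|\xi|^2+\hat Q$ we get
for the fermions
\begin{align}
M_1&=\tfrac i2\hat B-i\hat v,\qquad
M_2=\tfrac1{16}(|\xi|^2-\hat Q)+\tfrac14\dot{\hat\xi},\nonumber\\
M_1^2&=\tfrac14|B|^2-v^2+\widehat{v\wedge B}
-\tfrac14\widehat{B\wedge B}.\label{MF}
\end{align}
Let $\str$ be the bosonic trace minus half the fermionic trace. The
terms without $M$ cancel, since $10-2-8=0$. From (\ref{MB}) and
(\ref{MF}),
\begin{align}
&\str M_1=\str M_1(u)M_1(u')=\str M_1(u)M_2(u')=\str M_1^3=0,
\label{zero}\\
&\str M_2=-\tr A-\tfrac12|\xi|^2,\nonumber\\
&\str M_2^2=T_2,\qquad \str M_1^2M_2=T_3,\qquad \str M_1^4=24T_4 .
\nonumber
\end{align}
To check these, note that the spatial block of the bosonic $M_1^2$ is
$S-4vv^T$ and that the bosonic $\tr M_1^4$ is $32v^4-16vSv+\tr S^2$. For
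the fermions use $|v\wedge B|^2=v^2|B|^2-vSv$ and
$|B\wedge B|^2=2|B|^4-\tr S^2$.

Expand the determinants in $M=M_1+M_2$, using the exact Green function
of $\p_u^2+r^2(u)$. This Green function is a symmetric scalar kernel.
The term cubic in $M_1$ therefore involves only the symmetrized trace
of $M_1(u)M_1(u')M_1(u'')$, which vanishes by polarization of the last
identity in (\ref{zero}). Thus every product of weight less than four,
except $\str M_2$, vanishes before the time integrations. If
(\ref{Ein}) holds, $\str M_2$ vanishes too. In the first surviving terms
we may take $r$ and $M$ constant, because corrections have higher
weight. For constant coefficients the Lagrangian is minus the
zero-point energy, as in \cite{TP,KT}:
\[
-\str\sqrt{r^2+M}=-\frac{\str M_2}{2r}+\frac{\str M_2^2}{8r^3}
-\frac{3\str M_1^2M_2}{16r^5}+\frac{5\str M_1^4}{128r^7}+\cdots .
\]
This gives (\ref{L2}) and the first three terms of (\ref{L4}).

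The part odd in $\xi$ is a Berry phase of the fermions. For any unit
vector $n$ write
\begin{equation}
\xi=n\wedge\beta+\zeta,\qquad \beta=\iota_n\xi,\qquad \iota_n\zeta=0,
\label{split}
\end{equation}
and take here $n=x/r$. Pass to the spinor frame which rotates with
generator $\frac12\dot{\hat n}\hat n$. In it $\hat n$ is constant, and
$m$ is replaced by $r\hat n+\chi+z$, where
\[
\chi=\tfrac i4\hat n\hat\beta,\qquad
z=\tfrac i4\hat\zeta+\tfrac i2\hat n\dot{\hat n}.
\]
The matrix $\chi$ commutes with $\hat n$ and $z$ anticommutes with it.
The filled states form the graph of a map $G$ from the space $\hat n=-1$
to the space $\hat n=1$. The Dirac equation gives
\[
(2r+{\cal D})G=-z+GzG,\qquad {\cal D}G=[\chi,G]-i\dot G .
\]
The fermionic Lagrangian is $\tr_-(r-\chi-zG)$, with the trace taken
over the space $\hat n=-1$. Iterating the equation for $G$ and
integrating by parts, we find through weight four
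\[
8r+\frac{\tr z^2}{4r}+\frac{\tr\hat nz{\cal D}z}{8r^2}
-\frac{\tr({\cal D}(z/r))^2}{16r}-\frac{\tr z^4}{16r^3}.
\]
The second and third terms have no part odd in $\xi$. Indeed, such a
part would consist of $\tr\hat\beta$, $\tr\hat\beta\hat\zeta^2$ and
traces of a three-form with a one-form or a two-form, and these vanish.
In the fourth term $\dot r$ multiplies only $\tr z^2$ and its
derivative, so it also drops out of the odd part.

Apart from two-forms, ${\cal D}z$ is the Clifford image of
\[
-\tfrac18n\wedge\beta\wedge\zeta
+\tfrac14(\dot\xi-2\dot n\wedge\beta)_\perp ,
\]
where $\perp$ is the projection orthogonal to $n$. The seven-form part
of $\hat\zeta^3$ is $(Q-\beta\wedge\beta)_\perp\wedge\zeta$. The odd
terms come from $\tr\gamma^1\cdots\gamma^9=16$:
\begin{align*}
\tr({\cal D}z)^2\big|_{\rm odd}&=-\vol{n\beta\xi\dot\xi}
-2\vol{n\dot n\beta\beta\xi},\\
\tr z^4\big|_{\rm odd}&=\tfrac12\vol{n\dot nQ\xi}
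-\tfrac12\vol{n\dot n\beta\beta\xi}.
\end{align*}
Multiply their sum by $-1/16r^3$ and use $\beta=B/r$ and
$n\wedge\dot n=x\wedge v/r^2$. The result is $L_{\rm odd}$. This
establishes (I) and formula (\ref{L4}).

\bigskip
Let us consider the same process in supergravity \cite{CJS}. The
bosonic action is
\[
\frac1{2\kappa^2}\int d^{11}x\sqrt{-g}\,\big(R_{(11)}-\tfrac12|F|^2\big)
-\frac1{12\kappa^2}\int C\wedge F\wedge F .
\]
We take $dx^-\wedge du\wedge d^9x$ to be positively oriented. The
opposite choice corresponds to $\gamma^1\cdots\gamma^9=-1$. Let
$h_{\mu\nu}$ and $c$ be the perturbations of $g_{\mu\nu}$ and $C$, and
put $f=dc$, $h=h^\mu_\mu$ and
$\bar h_{\mu\nu}=h_{\mu\nu}-\frac12g_{\mu\nu}h$. The background has
$R_{(11)}=|F|^2=0$ and $R_{\mu\nu}=\frac12F_\mu\cdot F_\nu$. In the gauge
$\nabla^\mu\bar h_{\mu\nu}=0$ the quadratic Lagrangian is
\begin{align*}
{\cal L}={}&-\tfrac14(\nabla_\lambda h_{\mu\nu})^2+\tfrac18(\nabla h)^2
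+\tfrac12R_{\mu\rho\nu\sigma}h^{\mu\nu}h^{\rho\sigma}
-\tfrac12R_{\mu\nu}h^{\mu\rho}h^\nu{}_\rho\\
&-\tfrac14h^{\mu\nu}h^{\rho\sigma}F_{\mu\rho}\cdot F_{\nu\sigma}
-\tfrac12|f|^2+h^{\mu\nu}F_\mu\cdot f_\nu-\tfrac12hF\cdot f ,
\end{align*}
together with the form $-\frac12c\wedge f\wedge F$.

Use the frame $e^+=du$, $e^-=dx^-+\frac12Hdu$, $dx^i$. The spin
connection is proportional to $du$ and the fields do not depend on
$x^-$. So $\nabla^2$ acts on frame components as the Laplacian $\Delta$
of $\mathbb R^9$. The curvature is $R_{+i+j}=-A_{ij}$, and
$de^-=w\wedge e^+$ with $w=Ax$. Denote the components by
\begin{gather*}
\phi=h_{--},\quad a_i=h_{-i},\quad \sigma=h_{+-},\quad b_i=h_{+i},\quad
\psi=h_{++},\\
c=c_3+e^+\wedge\lambda+e^-\wedge\alpha+e^+\wedge e^-\wedge\rho,\\
f=f_4+e^+\wedge f_++e^-\wedge f_-+e^+\wedge e^-\wedge f_2 .
\end{gather*}
From now on $d$ is the differential of $\mathbb R^9$, so that
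\[
f_4=dc_3,\quad f_+=\dot c_3-d\lambda-w\wedge\alpha,\quad
f_-=-d\alpha,\quad f_2=\dot\alpha+d\rho .
\]
For a symmetric matrix $E$ let $E\circ\omega=E_{ij}dx^j\wedge\omega_i$.
Put $\Xi_{ij}=\xi_i\cdot\xi_j$ and
$J=(h_{ij})\circ\xi-\frac12h_{kk}\xi$. The full quadratic Lagrangian
becomes
\begin{align}
{\cal L}={}&-\tfrac12\p\phi\cdot\p\psi-\p a_i\cdot\p b_i
-\tfrac12(\p\sigma)^2-\tfrac14(\p h_{ij})^2
+\tfrac18\big(\p(2\sigma+h_{kk})\big)^2\nonumber\\
&-(A+\tfrac12\Xi)_{ij}(\phi h_{ij}-a_ia_j)
-\tfrac14|\xi|^2(2\phi\sigma+a^2)\nonumber\\
&-\tfrac12|f_4|^2+\tfrac12|f_2|^2+(\phi\xi-f_-)\cdot f_++J\cdot f_-
\nonumber\\
&+(a\wedge\xi)\cdot f_4-\xi_a\cdot f_2-\vol{f_4\alpha\xi}.\label{quad}
\end{align}
The last term is the Chern--Simons term.

The substitution $x\to x+x_2$,
$x^-\to x^--\dot x_2\cdot x-\frac12\dot x_2\cdot x_2$ preserves
(\ref{wave}), so we may put the second particle at rest at the origin.
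It then couples only to $\psi$. We require the frame components to
vanish at transverse infinity, which makes the solution of each Poisson
equation below unique. Varying $\psi$ and $b$ gives
$-\Delta\phi=\kappa^2p_2\,\delta(x)/\pi R$ and $a=0$.

The first particle has tangent $U$ with $U^+=1$, $U^i=v^i$ and
$U^-=-\frac12v^2$, and $L_{\rm grav}=\frac12p_1h_{\mu\nu}U^\mu U^\nu$.
The Green function of $-\Delta$ is $15/32\pi^4r^7$. Rescaling all the
fields so that $\phi=r^{-7}$, we have
\begin{align}
L_{\rm grav}&=\tfrac{15}2N_1N_2\,\ell,\nonumber\\
\ell&=\tfrac18\phi v^4+\tfrac12\bar h_{ij}v^iv^j-\tfrac12\bar\sigma v^2
+b\cdot v+\tfrac12\psi ,\label{ell}
\end{align}
where $\bar\sigma=\bar h_{+-}$.

The remaining equations are triangular. They are solved in terms of
$\phi_k=\Delta^{-k}\phi$:
\begin{equation}
\phi_1=-\frac1{10r^5},\quad \phi_2=\frac1{120r^3},\quad
\phi_3=-\frac1{720r},\qquad \p_i\phi_k=\frac{x_i}{2k}\phi_{k-1}.
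\label{phik}
\end{equation}
We use (\ref{split}) again, but now $n$ is the direction of the wave
vector. An even polynomial in $n$ stands for the operator obtained from
$n_in_j=\p_i\p_j\Delta^{-1}$. Such operators, and the symbol $\p$ used as
a vector, act on the function $\phi_k$ in the same term. Put
$s_{ij}=\beta_{ik}\beta_{jk}$ and
\[
\tau_{ij}=-\Xi_{ij}+n_i(\Xi n)_j+(\Xi n)_in_j+2s_{ij}
-|\beta|^2\delta_{ij}.
\]
Then $\tau n=0$, and for every symmetric $E$
\begin{equation}
(n\wedge\beta)\cdot(2E\circ\xi-\xi\tr E)=\tr E(\tau+\Xi),\qquad
\xi\cdot(E\circ\xi)=\tr E\Xi .\label{tau}
\end{equation}

Define $*$ by $\omega\cdot*\omega'=\vol{\omega\omega'}$. Varying
$\lambda$, $\rho$, $c_3$ and $\alpha$ in (\ref{quad}) gives
\begin{gather}
\iota_\p(\phi\xi-f_-)=0,\qquad \iota_\p f_2=0,\qquad
\iota_\p\big(f_4+*(\alpha\wedge\xi)\big)=\p_u(\phi\xi-f_-),\nonumber\\
\iota_\p f_+=\iota_\p J-\iota_w(\phi\xi-f_-)-\dot f_2-*(f_4\wedge\xi).
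\label{fplus}
\end{gather}
Let $\Pi=n\wedge\iota_n$ be the projection on exact forms. The first
three equations are solved by
\begin{gather*}
\alpha=-\xi_\p\phi_1,\qquad f_-=(n\wedge\beta)\phi,\qquad
f_2=-\dot\xi_\p\phi_1,\\
f_4=\big(\p\wedge\dot\xi+\Pi*(\xi_\p\wedge\xi)\big)\phi_1 .
\end{gather*}
Varying $h_{ij}$ and $\sigma$, and using (\ref{tau}), we obtain
\begin{equation}
\bar h_{ij}=(2A-\tau)_{ij}\phi_1,\qquad
\bar\sigma=\tfrac12|\xi|^2\phi_1 .\label{hij}
\end{equation}
By (\ref{Ein}) the trace is $\bar h^\mu_\mu=-\tr\tau\,\phi_1$, and
$h_{\mu\nu}=\bar h_{\mu\nu}-\frac19g_{\mu\nu}\bar h^\rho_\rho$. Varying
$a$ gives $\Delta b_i=\xi_i\cdot f_2-(dx^i\wedge\xi)\cdot f_4$, whence
\begin{equation}
b\cdot v=\big(\xi_\p\cdot\dot\xi_v-\xi_v\cdot\dot\xi_\p
-(\xi\cdot\dot\xi)\,v\cdot\p\big)\phi_2
+\vol{\p\,v\,\xi_\p\xi_\p\xi}\phi_3 .\label{b}
\end{equation}
Here $\dot\xi_v=\iota_v\dot\xi$. The gauge condition reads $\dot\phi=0$,
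$\p_j\bar h_{ij}=w_i\phi$ and $\p\cdot b+\p_u\bar\sigma=0$, and these
solutions satisfy it.

It remains to find $\psi$. Varying $\phi$ gives
\begin{equation}
\tfrac12\Delta\psi=(A+\tfrac12\Xi)_{ij}h_{ij}+\tfrac12|\xi|^2\sigma
-\xi\cdot f_+ .\label{psieq}
\end{equation}
The form $f_+$ is determined by (\ref{fplus}), whose right side is
coclosed, and by the identity $df_+=\dot f_4-w\wedge f_-$, whose right
side is closed. We compute it from $\Delta=d\iota_\p+\iota_\p d$. For a
closed form $\omega$,
\[
d\iota_w\omega-\iota_\p(w\wedge\omega)
=2A\circ\omega-\omega\tr A+w\wedge\iota_\p\omega .
\]
So the terms of $\Delta f_+$ which come from $w$ are
\[
A\circ(2f_--\phi\xi)-f_-\tr A+w\wedge\xi_\p\phi-d\phi\wedge\xi_w .
\]
On contraction with $\xi$ the last two cancel, and by (\ref{tau}) the
others give $\tr(A\tau)\phi$. Adding the remaining terms, we get
\[
\xi\cdot f_+=\tfrac12(\tau+\Xi)_{ij}h_{ij}
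+\big(\tr A\tau+\xi\cdot\ddot\xi-|\beta\wedge\zeta|^2\big)\phi_1
+2\vol{\p\,\xi_\p\xi\dot\xi}\phi_2 .
\]
Equations (\ref{psieq}) and (\ref{hij}) now give
\begin{align}
\tfrac12\psi={}&\Big(2\tr A^2-3\tr A\tau-\xi\cdot\ddot\xi
+\tfrac12\tr\tau^2-\tfrac1{18}(\tr\tau)^2\nonumber\\
&\quad+\tfrac14|\xi|^4+|\beta\wedge\zeta|^2\Big)\phi_2
-2\vol{\p\,\xi_\p\xi\dot\xi}\phi_3 .\label{psi}
\end{align}
No expansion in $A$, $\xi$ or their time derivatives was made in this
solution.

\bigskip
We can now compare the two theories. Statement (II) is the identity
\begin{equation}
\ell+\frac{dK}{du}=\tfrac18\phi T_4+\tfrac14\phi_1T_3+2\phi_2T_2
+\tfrac2{15}L_{\rm odd},\qquad K=(v\Xi\p+\xi\cdot\dot\xi)\phi_2 .
\label{match}
\end{equation}
Since $\dot v=Ax$,
\[
\frac{dK}{du}=\big((v\cdot\p)(v\Xi\p)+xA\Xi\p+v\dot\Xi\p
+(\xi\cdot\dot\xi)\,v\cdot\p+|\dot\xi|^2+\xi\cdot\ddot\xi\big)\phi_2 .
\]
For homogeneous polynomials $P_2$ and $P_4$ of degrees two and four,
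repeated use of (\ref{phik}) gives
\begin{gather}
P_2(x)\phi=(8P_2-\Delta P_2)(n)\,\phi_1,\qquad
P_2(x)\phi_1=(24P_2-2\Delta P_2)(n)\,\phi_2,\nonumber\\
P_4(x)\phi=(384P_4-24\Delta P_4+\Delta^2P_4)(n)\,\phi_2 .\label{conv}
\end{gather}
We also need $\Delta S=4\Xi$, $\Delta|B|^2=6|\xi|^2$ and
$\Delta(B\wedge B)=2Q$.

The terms $v^4$, $\tr A^2$ and $|\dot\xi|^2$ in (\ref{match}) agree by
inspection, and $\xi\cdot\ddot\xi$ cancels. The terms quadratic in $v$
on the left are
\begin{align*}
&\big(vAv+\tfrac12v\Xi v-vsv+\tfrac12|\beta|^2v^2
-\tfrac14|\xi|^2v^2\big)\phi_1\\
&\qquad=\big(vAv+\tfrac18|\xi|^2v^2\big)\phi_1
+\tfrac18\big(\tfrac12v^2|B|^2-vSv\big)\phi ,
\end{align*}
as required. The terms linear in $v$ and even in $\xi$ add up to
$2\xi_\p\cdot\dot\xi_v\,\phi_2=\frac12(v\wedge B)\cdot\dot\xi\,\phi_1$,
which also agrees. In the terms odd in $\xi$ we use
$dx^k\wedge\xi_k=3\xi$ and $\xi\wedge\xi=0$ to obtain
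\begin{align*}
&\big(\vol{\p\,v\,\xi_\p\xi_\p\xi}-2\vol{\p\,\xi_\p\xi\dot\xi}\big)\phi_3\\
&\qquad=\tfrac1{48}\vol{xvBB\xi}\phi
+\tfrac1{24}\big(\vol{xvQ\xi}-2\vol{xB\xi\dot\xi}\big)\phi_1
=\tfrac2{15}L_{\rm odd}.
\end{align*}
Thus the Berry phase reproduces the diagrams with one Chern--Simons
vertex. The terms linear in $A$ and independent of $v$ are
\begin{align}
(xA\Xi\p-3\tr A\tau)\phi_2
&=\big(2\tr A\Xi-6\tr As+3|\beta|^2\tr A\big)\phi_2\nonumber\\
&=-\tfrac14\tr(SA)\,\phi_1-\tfrac32|\beta|^2|\xi|^2\phi_2 ,\label{lin}
\end{align}
where (\ref{Ein}) was used. The first term is the one in
$\frac14\phi_1T_3$, and we add the second to the terms quartic in $\xi$.

For the quartic terms put $Z_{ij}=\zeta_i\cdot\zeta_j$ and
$l_i=\zeta_i\cdot\beta$. Then
\begin{gather*}
\Xi=|\beta|^2nn^T+nl^T+ln^T+s+Z,\qquad
\tau=s-Z-|\beta|^2(1-nn^T),\\
\tr s=2|\beta|^2,\qquad \tr Z=3|\zeta|^2,\qquad
|\beta\wedge\zeta|^2=|\beta|^2|\zeta|^2-\tr sZ+l^2 .
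\end{gather*}
By (\ref{psi}) and (\ref{lin}), the quartic part of the left side of
(\ref{match}) is the operator
\begin{equation}
\tfrac12\tr s^2+\tfrac12\tr Z^2-2\tr sZ+l^2-\tfrac54|\beta|^4
+|\beta|^2|\zeta|^2-\tfrac14|\zeta|^4\label{quart}
\end{equation}
applied to $\phi_2$. On the right side we use (\ref{conv}) with
$P_4=\tr S^2-|B|^4$. For two-forms one has
$(B\wedge B)\cdot(B'\wedge B')=2(B\cdot B')^2-\tr BB'BB'$, and therefore
\begin{align*}
\Delta P_4&=16\tr S\Xi-12|\xi|^2|B|^2-4(B\wedge B)\cdot Q,\\
\Delta^2P_4&=64\tr\Xi^2-72|\xi|^4-8|Q|^2 .
\end{align*}
All the terms containing $Q$ cancel. What remains is
\[
3\tr s^2-3\tr s\Xi+\tfrac12\tr\Xi^2-3|\beta|^4
+\tfrac32|\xi|^2|\beta|^2-\tfrac14|\xi|^4
\]
applied to $\phi_2$. Substituting the expression for $\Xi$ and
$|\xi|^2=|\beta|^2+|\zeta|^2$ turns this into (\ref{quart}). The term
$|\beta\wedge\zeta|^2$, which comes from two Chern--Simons vertices, is
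needed for the equality. This proves (\ref{match}) and statement (II).

\bigskip
Finally let us consider a pp-wave with $\xi=0$ and polynomial
$H(u,x)$. The trajectories obey $\ddot x_a=\frac12\p H(u,x_a)$. For
$H=e^{k\cdot x}$, the term of $\Tr e^{k\cdot X}$ quadratic in an
off-diagonal element $y$ is
$|k\cdot y|^2\int_0^1e^{k\cdot(x_2+\nu x)}d\nu$. Expanding in $k$ shows
that for any polynomial $H$ the matrix $A$ in (\ref{MB}) is replaced by
its average over the segment between the particles,
\[
\bar A=\int_0^1A(u,x_2+\nu x)\,d\nu .
\]
Nothing else changes in the one-loop calculation. Hence
$L_2=\tr\bar A/2r$, which vanishes for all $x_1,x_2$ if and only if
$\Delta H=0$. In that case
\begin{equation}
\tfrac2{15}L_4=\tfrac18\phi v^4+\phi_1\,v\bar Av+2\phi_2\tr\bar A^2 .
\label{ppm}
\end{equation}

On the gravity side (\ref{quad}) remains valid with $\xi=0$ and
$A=A(u,x)$. The fields need not decay when $A$ grows, so we have to say
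what is compared. Call a function singular if it is a polynomial in
$x_1,x_2$ divided by an odd power of $r$, with coefficients depending on
$u$. A nonzero singular function is not smooth at $r=0$. For a
homogeneous harmonic polynomial $Y_j$ of degree $j$,
\begin{equation}
\Delta(r^kY_j)=k(k+2j+7)r^{k-2}Y_j .\label{harm}
\end{equation}
Only odd $k\ge-5$ will occur. So each Poisson equation below has a
unique singular solution, and we denote it by $\Delta^{-1}$. By elliptic
regularity any other solution of the system differs from this one by a
smooth function. The singular part of $L_{\rm grav}$ is the interaction
computed from this solution. As in the on-shell action, we average over
the two choices of source and probe.

Let $E=\Delta^{-1}(A\phi)$. For a source with velocity $v_2$ and tangent
$U_2$, the equations of (\ref{quad}) are solved by
$h^{\mu\nu}=\phi\,U_2^\mu U_2^\nu+\delta h^{\mu\nu}$ with
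\[
\delta h_{ij}=2E_{ij},\qquad \delta b=-2Ev_2,\qquad
\delta\psi=2v_2Ev_2+4\Delta^{-1}\tr AE .
\]
The gauge condition holds: by the Bianchi identity and conservation of
the source, the components of $\nabla^\mu\bar h_{\mu\nu}$ are harmonic,
and being singular they vanish. Therefore
\begin{equation}
\ell=\tfrac18\phi v^4+vEv+2\Delta^{-1}\tr AE .\label{ppg}
\end{equation}
Expand $A$ about $x_2$ in homogeneous harmonic polynomials $A_{(j)}$.
Equation (\ref{harm}) gives $E=\phi_1\sum_jA_{(j)}/(j+1)=\phi_1\bar A$.
So the velocity-dependent terms of (\ref{ppm}) and (\ref{ppg}) agree for
every $H$.

For the static terms let $\p$ act on $x$ at fixed $x_2$. We have
$\Delta\bar A=0$ and $(1+x\cdot\p)\bar A=A$, and hence
\[
\Delta(\phi_2\tr\bar A^2)=\phi_1\tr A\bar A+2\phi_2|\p\bar A|^2,\qquad
|\p\bar A|^2=\p_k\bar A_{ij}\p_k\bar A_{ij}.
\]
It follows that $\frac{15}2\ell-L_4=-30\Delta^{-1}(\phi_2|\p\bar A|^2)$.
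After averaging over $1\leftrightarrow2$ this is $W/r$, where $W$ is a
polynomial symmetric in $x_1$ and $x_2$. At $x=0$ we have
$\p\bar A=\frac12\p A$, so by (\ref{phik})
\begin{equation}
\frac{L_{\rm grav}}{N_1N_2}-L_4=\frac{W(u,x_1,x_2)}r,\qquad
W(u,x_2,x_2)=\tfrac1{96}|\p A(u,x_2)|^2 .\label{W}
\end{equation}
The last expression is a sum of squares. Thus $W=0$ if and only if $H$
is at most quadratic.

A nonzero $W/r$, like a nonzero $L_2$, is not a total derivative.
Suppose it equals $dK/du$, with $K$ polynomial in the velocities and
with singular coefficients. The part of $K$ of highest degree in the
velocities is then a Killing tensor of flat $\mathbb R^{18}$. Such a
tensor has polynomial coefficients, so it must vanish, and $K=0$.

To remove the discrepancy we add a potential of weight four. It
contributes to $L_4$ only through the trace of the shift in the mass
matrix, as in (\ref{L2}), and it changes the trajectories only at higher
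weight. If a single-trace potential equals $V(x)/R$ for a single
particle, its contribution is a polynomial divided by $r$. At $x_1=x_2$
this polynomial equals $\frac12\Delta V$, because at a scalar matrix the
Hessian is $\p_i\p_jV$ for all matrix elements. Since
$\Delta\tr A^2=2|\p A|^2$, equation (\ref{W}) forces
$V=\frac1{96}\tr A^2$ up to a harmonic function.

The first term of (\ref{ct}) contributes
$\frac1{96r}\int_0^1|\p A(u,x_2+\nu x)|^2d\nu$. What is left of $W$ is a
symmetric polynomial which vanishes at $x=0$. At fixed $x_1+x_2$ it is
even in $x$, so it can be written as $x^ix^j\Sigma_{ij}$, with $\Sigma$
a polynomial symmetric both in $i,j$ and in $x_1,x_2$. Decompose
\[
\Theta\equiv\tfrac27\big(\Sigma-\tfrac1{16}\tr\Sigma\big)
=\sum_\alpha c^\alpha(u)\big(P_\alpha(x_1)P'_\alpha(x_2)
+P_\alpha(x_2)P'_\alpha(x_1)\big),
\]
where $P_\alpha,P'_\alpha$ are monomials and $c^\alpha$ are symmetric
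matrices. For the commutator terms in (\ref{ct}) take
\[
-\frac1R\sum_\alpha c^\alpha_{ij}
\Tr\big(P_\alpha(X)[X^i,X^k]P'_\alpha(X)[X^j,X^k]\big),
\]
with the monomials symmetrically ordered. Their part quadratic in $y$ is
$\frac1R\Theta_{ij}(x^iy^k-x^ky^i)(x^j\bar y^k-x^k\bar y^j)$. It
contributes
\[
\frac{7\,x\Theta x+r^2\tr\Theta}{2r}=\frac{x\Sigma x}r
\]
to $L_4$. This supplies the rest of $W/r$ and completes the proof of
(III).

\bigskip
The counterterm also changes the motion of a single graviton. In
ordinary units its one-body part is $p\tr A^2/96(M_P^3R)^2$ with
$p=N/R$, which vanishes as $N\to\infty$ at fixed $p$. With
$2\pi\alpha'=1/M_P^3R$, the coefficient $(2\pi\alpha')^2/96$ is that of
the squared tidal tensor $\hat R_{ab}\hat R^{ab}$ in the D-brane action
of Bachas, Bain and Green, eq.~(2.10) of \cite{BBG}. Their derivation
assumes constant dilaton and Ramond--Ramond fields, which the reduction
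of a pp-wave does not have, so we record this only as an observation.

For the supermembrane the supergravity equations follow from kappa
symmetry \cite{BST}. In the matrix model we have obtained them, for the
backgrounds above, from the cancellation of a quantum potential, and the
next order of the same determinant gives the exchange of gravitons and
three-form quanta in the curved space. Our statements concern the
one-loop, spin-independent interaction without longitudinal momentum
transfer. The derivative expansion requires $v\ll r^2$ and background
frequencies small compared with $r$, so it does not reach a cosmological
singularity. We have not shown that higher loops leave these terms
unchanged, and the existence of the large $N$ limit raised in \cite{AV}
remains open.

\end{document}
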